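\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cont}{\mathfrak{c}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\filt}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\poset}{\mathbb{P}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cf}{\operatorname{cf}}

\newtheoremstyle{numberfirst}{11pt}{11pt}{}{}{\bfseries}{}{.5em}
  {\noindent\thmnumber{#2}. \thmname{#1}\thmnote{ #3}}
\theoremstyle{numberfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\title{Compact spaces determined by copies of $\omega+1$ and $\omega_1+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that under $\PFA$ every compact pseudoradial space of radial character at most $\omega_1$ is strongly pseudoradial. This answers the main question of Bella, Dow and Hern\'andez-Guti\'errez. The result follows from a general theorem that places copies of $\omega_1$ inside prescribed countably compact subspaces. The bound $\omega_1$ is optimal: in $\mathrm{ZFC}$ there is a compact, scattered, radial space of weight $\omega_2$ that is not strongly pseudoradial, which answers a second question of the same authors. We also give a $\mathrm{ZFC}$ example of a separable Hausdorff pseudoradial space of cardinality $2^\cont$.
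\end{abstract}

\maketitle

\section{Introduction}

Throughout, spaces are Hausdorff and ordinals carry the order topology.

A space $X$ is \emph{pseudoradial} when every subset that contains the limits of its convergent transfinite sequences is closed. If sequences of length at most $\kappa$ suffice for this, then $X$ has \emph{radial character} at most $\kappa$. The space is \emph{radial} when each point in the closure of a set is the limit of a transfinite sequence from that set. A sequence is \emph{thin} if its limit is not in the closure of any proper initial segment, and $X$ is \emph{almost radial} when thin sequences suffice to witness pseudoradiality. Radial spaces are almost radial.

Brazas and Fabel \cite{BF} considered what happens when the sequences are also required to be continuous at limit ordinals.

\begin{defi}
A space $X$ is \emph{strongly pseudoradial} if, whenever $A\subset X$ is not closed, some continuous $f:\gamma+1\to X$, with $\gamma$ a limit ordinal, maps $\gamma$ into $A$ and the point $\gamma$ outside $A$.
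\end{defi}

For $\gamma=\omega$ continuity is no restriction. For $\gamma=\omega_1$ it amounts to finding a copy of $\omega_1$ in a prescribed position, and here the proper forcing axiom becomes relevant. By a theorem of Balogh, Dow, Fremlin and Nyikos \cite{BDFN}, under $\PFA$ all regular countably compact spaces of character at most $\omega_1$ are strongly pseudoradial.

Bella, Dow and Hern\'andez-Guti\'errez \cite{BDH} studied how far this extends among compact spaces. From $\mathfrak b=\cont=\omega_2$ they built a compact pseudoradial space that is not strongly pseudoradial. Their main question \cite[Question 1.5]{BDH} is whether, under $\PFA$, character can be replaced by radial character. They obtained a partial result for almost radial spaces, in which the copy of $\omega_1$ converges to the required point but need not lie in the required set. We answer the question in full.

\begin{thm}\label{main}
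Assume $\PFA$. Every compact pseudoradial space $X$ of radial character at most $\omega_1$ is strongly pseudoradial. In fact, if $A\subset X$ is sequentially closed and $x\notin A$ is the limit of an $\omega_1$-sequence in $A$, then there is an embedding $e:\omega_1+1\to X$ with $e[\omega_1]\subset A$ and $e(\omega_1)=x$.
\end{thm}

We derive this from a theorem about countably compact subspaces. Its hypothesis concerns only the ambient space.

\begin{defi}
A space $X$ \emph{has small points} if, for every countable $D\subset X$ and every non-empty closed $T\subset\overline D$, some point of $T$ has character at most $\omega_1$ in $T$.
\end{defi}

\begin{thm}\label{general}
Assume $\PFA$. Let $X$ be a regular countably compact space that has small points, and let $A\subset X$ be countably compact.
\begin{enumerate}
\item If $A$ is not compact, then $A$ contains a copy of $\omega_1$.
\item Let $\{E_\xi:\xi<\omega_1\}$ be a family of closed subsets of $A$ with the finite intersection property and empty intersection. Then $A$ contains a copy $W$ of $\omega_1$, closed in $A$, such that each $E_\xi$ contains a final segment of $W$.
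\end{enumerate}
\end{thm}

The same authors ask whether $\mathrm{MA}+\cont=\omega_2$ yields a compact almost radial space that is not strongly pseudoradial \cite[Question 5.3]{BDH}. No extra axiom is needed, and the example shows that Theorem \ref{main} has no analogue at any larger cardinal.

\begin{thm}\label{zfc}
For every regular cardinal $\kappa\geq\omega_2$ there is a compact, scattered, radial space of weight $\kappa$ that is not strongly pseudoradial.
\end{thm}

The study of copies of $\omega_1$ under $\PFA$ began with Nyikos's problem on first countable, countably compact spaces, and was developed by Fremlin \cite{fremlin}, by Balogh \cite{balogh} and in \cite{BDFN}. Eisworth \cite{eisworth} treated countably tight perfect preimages of $\omega_1$, choosing the points of the copy among points of small relative character. This idea was made general in \cite[Theorem 4.9]{BDH}, which is essentially the case $A=X$ of Theorem \ref{general}(1). Our poset is a simplified form of the one in \cite[Section 4]{BDH}, and its properness is proved by the usual argument for Todor\v cevi\'c's side conditions \cite{todorcevic}.

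Those results cannot be applied to $A$ itself, because $A$ need not inherit small points from $X$. Applying them to $\overline A$ gives no control over where the copy lies. The new ingredient is Lemma \ref{key}. For the particular closed sets that arise in the forcing, a point of small character, computed in $X$, is the limit of an ordinary sequence from $A$. It therefore belongs to $A$.

\section{Points of small character}

We use three standard consequences of $\PFA$: $\pp>\omega_1$, $2^{\omega_1}=\cont$ and $\cont=\omega_2$ (see \cite[Chapters 16 and 31]{jech}). We also use the \v Cech--Posp\'\i\v sil theorem: a non-empty compact space in which every point has character at least $\omega_2$ has at least $2^{\omega_2}$ points (see \cite{juhasz}). In particular, every compact space of cardinality less than $2^{\omega_2}$ has small points.

\begin{lemma}\label{small}
Assume $2^{\omega_1}<2^{\omega_2}$. Then every compact pseudoradial space of radial character at most $\omega_1$ has small points.
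\end{lemma}

\begin{proof}
Let $D$ be countable and put $S_0=D$. Obtain $S_{\alpha+1}$ by adding to $S_\alpha$ the limits of all its convergent sequences of length at most $\omega_1$, and take unions at limit stages. Limits are unique, so $|S_\alpha|\leq 2^{\omega_1}$ for all $\alpha\leq\omega_2$. The set $S_{\omega_2}$ contains the limits of its own sequences of length at most $\omega_1$, so it is closed. Hence $|\overline D|\leq 2^{\omega_1}<2^{\omega_2}$, and the \v Cech--Posp\'\i\v sil theorem applies to each non-empty closed subset of $\overline D$.
\end{proof}

\begin{lemma}\label{key}
Let $X$ be regular and countably compact, and let $D_0\supset D_1\supset\cdots$ be non-empty countable subsets of $X$. Put $T=\bigcap_{n<\omega}\overline{D_n}$, and suppose that $y\in T$ has character at most $\omega_1$ in $T$.
\begin{enumerate}
\item There are open neighborhoods $V_\xi$ of $y$, for $\xi<\omega_1$, such that every $\omega$-sequence that is eventually in each $D_n$ and eventually in each $V_\xi$ converges to $y$.
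\item If $\pp>\omega_1$, then such a sequence exists.
\end{enumerate}
\end{lemma}

\begin{proof}
By regularity we can choose the $V_\xi$ so that $T\cap\bigcap_{\xi<\omega_1}\overline{V_\xi}=\{y\}$. A sequence as in (1) has all its cluster points in this set. If it did not converge to $y$, then a subsequence would avoid a neighborhood of $y$, and countable compactness would give a cluster point other than $y$.

For (2), consider the countable set $I=\{(n,d):n<\omega,\ d\in D_n\}$ and its subsets
$$I_{m,\xi}=\{(n,d)\in I: n\geq m,\ d\in V_\xi\}\qquad(m<\omega,\ \xi<\omega_1).$$
Since $y\in\overline{D_n}$ for every $n$, any finitely many of these sets have infinite intersection. As $\pp>\omega_1$, they have an infinite pseudointersection $\{(n_k,d_k):k<\omega\}$, enumerated without repetitions. The sequence $\langle d_k:k<\omega\rangle$ is as required.
\end{proof}

A countably compact subspace of a Hausdorff space is sequentially closed. In our setting the converse also holds.

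\begin{coro}\label{seq}
Assume $\pp>\omega_1$. A regular countably compact space that has small points is sequentially compact. Hence its sequentially closed subsets are countably compact.
\end{coro}

\begin{proof}
Given a one-to-one sequence $\langle x_k:k<\omega\rangle$, let $D_n=\{x_k:k\geq n\}$. The set $\bigcap_n\overline{D_n}$ is a non-empty closed subset of $\overline{D_0}$, so it has a point of relative character at most $\omega_1$. Lemma \ref{key} gives a convergent sequence that is eventually in each $D_n$, and from it we extract a convergent subsequence of $\langle x_k:k<\omega\rangle$.
\end{proof}

\section{Proof of Theorem \ref{zfc}}

Nyikos used a guessing principle on $\omega_1$ to build a two-to-one preimage of $\omega_1$ with no copy of $\omega_1$ (see \cite[19.1]{fremlin}). We carry out that idea at $\kappa$, where the guessing is available in $\mathrm{ZFC}$.

Let $S=\{\delta<\kappa:\cf\delta=\omega\}$. By Shelah's club guessing theorem \cite[Chapter III]{shelah}, there are strictly increasing sequences $\langle c^\delta_n:n<\omega\rangle$ cofinal in $\delta$, for $\delta\in S$, such that every closed unbounded subset of $\kappa$ contains $\{c^\delta_n:n<\omega\}$ for some $\delta\in S$.

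For $\delta\in S$ define $g_\delta:(\kappa+1)\setminus\{\delta\}\to2$ by letting $g_\delta(\alpha)=1$ exactly when $c^\delta_n<\alpha\leq c^\delta_{n+1}$ for some odd $n$. This function is locally constant. Therefore
$$X=\{(\alpha,s)\in(\kappa+1)\times2^S: s(\delta)=g_\delta(\alpha)\text{ for all }\delta\in S\setminus\{\alpha\}\}$$
is closed in $(\kappa+1)\times 2^S$, and so it is compact. Let $\pi:X\to\kappa+1$ be the projection. Its fiber over $\alpha$ has two points if $\alpha\in S$, and one point otherwise. It follows that $X$ is scattered and has weight $\kappa$.

Let $z=(\alpha,s)\in X$ with $\alpha>0$. Since $\pi$ is a closed map, the sets $\pi^{-1}[(\beta,\alpha]]$ with $\beta<\alpha$ form a neighborhood base for the fiber over $\alpha$. If $\alpha\notin S$, they form a local base at $z$. If $\alpha\in S$, we get a local base by intersecting them with $\{(\alpha',s'):s'(\alpha)=s(\alpha)\}$. The point over $0$ is isolated. So every point has a local base that is well ordered by reverse inclusion, and $X$ is radial.

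Let $\infty$ be the point over $\kappa$. The set $X\setminus\{\infty\}$ is not closed. Suppose that $\gamma$ is a limit ordinal and $f:\gamma+1\to X$ is continuous, with $f(\gamma)=\infty$ and $\infty\notin f[\gamma]$. Then $h=\pi\circ f$ maps $\gamma$ into $\kappa$ and converges to $\kappa$. Every cofinal subset of $\gamma$ has unbounded image, so $\cf\gamma\geq\kappa$. For each $\beta<\kappa$ there is $t(\beta)<\gamma$ beyond which $h$ exceeds $\beta$. The ordinals $t(\beta)$ are cofinal in $\gamma$, so $\cf\gamma=\kappa$. After restricting $f$ to a closed cofinal set, we may assume that $\gamma=\kappa$.

Let $C$ be the closed unbounded set of limit ordinals $\alpha<\kappa$ that are closed under $h$ and $t$. By continuity, $h(\alpha)=\alpha$ for $\alpha\in C$. Choose $\delta\in S$ with $\{c^\delta_n:n<\omega\}\subset C$. The point $f(c^\delta_{n+1})$ lies over $c^\delta_{n+1}$, so its coordinate indexed by $\delta$ is $g_\delta(c^\delta_{n+1})$, which is the parity of $n$. Thus $\langle f(c^\delta_{n+1}):n<\omega\rangle$ does not converge. This contradicts the continuity of $f$ at $\delta$, so $X$ is not strongly pseudoradial. \qed

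\section{Forcing copies of $\omega_1$ into a subspace}

In this section we assume $\PFA$ and fix $X$ and $A$ as in Theorem \ref{general}. Closures are taken in $X$. Let $\mathcal E$ be a family of closed subsets of $A$ with the finite intersection property and empty intersection. For part (2) of the theorem we take $\mathcal E=\{E_\xi:\xi<\omega_1\}$. For part (1) we take any such family and put $E_\xi=A$ for all $\xi$.

For $H\subset A$, let $\widehat H$ be the set of points of $A$ that lie in the closure of a countable subset of $H$. Call $H$ \emph{$\omega$-closed} if $\widehat H=H$. Every set of the form $\widehat H$ is $\omega$-closed, and so is every intersection of $\omega$-closed sets.

Extend $\mathcal E$ to a maximal family $\filt$ of $\omega$-closed subsets of $A$ with the finite intersection property. Then $\bigcap\filt=\emptyset$ and $\filt$ is closed under finite intersections. Call $H\subset A$ \emph{positive} if it meets every member of $\filt$. By maximality, $\widehat H\in\filt$ whenever $H$ is positive.

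Fix a function $\varphi$ that assigns to each non-empty closed subset $T$ of a separable closed subspace of $X$ a point of $T$ of relative character at most $\omega_1$. Let $\theta$ be a sufficiently large regular cardinal. Let $\N$ be the set of countable $N\prec H(\theta)$ that contain $X$, its topology, $A$, $\filt$, $\varphi$ and $\langle E_\xi:\xi<\omega_1\rangle$ as elements.

\begin{defi}
For $N\in\N$, the \emph{trace} of $\filt$ on $N$ is
$$\Tr(N)=\bigcap\{\overline{F\cap N}:F\in\filt\cap N\}.$$
\end{defi}

Enumerate $\filt\cap N$ as $\{F_{N,n}:n<\omega\}$, and put $D_{N,n}=N\cap F_{N,0}\cap\dots\cap F_{N,n}$. These sets are non-empty by elementarity, and $\Tr(N)=\bigcap_n\overline{D_{N,n}}$. By countable compactness, $\Tr(N)$ is a non-empty closed subset of $\overline{A\cap N}$. So we may define
$$y_N=\varphi(\Tr(N)).$$
Notice that $y_N\in N'$ whenever $N\in N'\in\N$. Fix neighborhoods $V_{N,\xi}$ of $y_N$, for $\xi<\omega_1$, as in Lemma \ref{key}(1) applied to the sets $D_{N,n}$.

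The trace may contain points outside $A$. The next lemma shows that $y_N$ is not one of them.

\begin{lemma}\label{trace}
Let $N\in\N$, and let $H\in N$ be a subset of $A$.
\begin{enumerate}
\item $y_N\in A$, and $y_N\in F$ for every $F\in\filt\cap N$.
\item If $y_N\in H$, then $H$ is positive.
\item If $H$ is positive, then $y_N\in\overline{H\cap N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{key}, $y_N$ is the limit of a sequence in $A$ that is eventually in each $F\in\filt\cap N$. The set $A$ is countably compact, so $y_N\in A$. Each such $F$ is $\omega$-closed, so $y_N\in F$.

If $H$ is not positive, then by elementarity it misses some $F\in\filt\cap N$. So (2) follows from (1).

If $H$ is positive, then $\widehat H\in\filt\cap N$, and so $y_N\in\overline{\widehat H\cap N}$. By elementarity, each point of $\widehat H\cap N$ is in the closure of a countable subset of $H$ that belongs to $N$. Such a subset is contained in $N$. Hence $\widehat H\cap N\subset\overline{H\cap N}$, which gives (3).
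\end{proof}

\begin{defi}
A condition $p\in\poset$ consists of a finite $\in$-chain $\N_p\subset\N$ together with, for each $N\in\N_p$,
\begin{enumerate}
\item an open neighborhood $U^p_N$ of $y_N$, and
\item a finite set $d^p_N\subset H(\theta)$ that belongs to every $N'\in\N_p$ with $N\in N'$.
\end{enumerate}
We put $q\leq p$ if $\N_p\subset\N_q$ and
\begin{enumerate}
\setcounter{enumi}{2}
\item $U^q_N\subset U^p_N$ and $d^p_N\subset d^q_N$ for all $N\in\N_p$;
\item $U^q_N\subset U^p_{N'}$ whenever $N\in\N_q\setminus\N_p$ and $N'$ is the least member of $\N_p$ with $N\in N'$.
\end{enumerate}
\end{defi}

The sets $U^p_N$ are not required to belong to later models.

To check transitivity, let $r\leq q\leq p$, let $N\in\N_r\setminus\N_p$, and let $N'$ be the least member of $\N_p$ above $N$. Let $N''$ be the least member of $\N_q$ that equals or lies above $N$. Then $U^r_N\subset U^q_{N''}$. Also $U^q_{N''}\subset U^p_{N'}$, by (3) if $N''=N'$ and by (4) otherwise.

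\begin{propo}\label{proper}
The poset $\poset$ is proper.
\end{propo}

\begin{proof}
Let $\chi$ be a large regular cardinal, and let $M\prec H(\chi)$ be countable and contain all the objects above. Put $N_0=M\cap H(\theta)$, so that $N_0\in\N$. Any $p\in\poset\cap M$ has an extension obtained by adding $N_0$ on top, with neighborhood $X$ and empty finite set. It therefore suffices to prove the following. If $\mathcal D\in M$ is dense open, $q\in\mathcal D$ and $N_0\in\N_q$, then $q$ is compatible with a member of $\mathcal D\cap M$.

Let $L=\N_q\cap M$, and list the remaining models of $q$ as $N_0\in N_1\in\dots\in N_{k-1}$. Both $L$ and $\langle d^q_N:N\in L\rangle$ belong to $M$. Consider the conditions $r\in\mathcal D$ such that $\N_r$ consists of $L$ followed by $k$ further models $N^r_0\in\dots\in N^r_{k-1}$, and $d^r_N=d^q_N$ for all $N\in L$. Let $T_k\subset A^k$ be the set of tuples $\langle y_{N^r_i}:i<k\rangle$ that arise from such $r$. Then $T_k\in M\cap H(\theta)=N_0$. By downward recursion on $j<k$, define
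$$H(s)=\{a\in A:s^\frown a\in T_{j+1}\}\quad(s\in A^j),\qquad T_j=\{s\in A^j:H(s)\text{ is positive}\}.$$
Every $T_j$ belongs to $N_0$.

Let $s_j=\langle y_{N_i}:i<j\rangle$. The condition $q$ witnesses that $s_k\in T_k$. Suppose that $j<k$ and $s_{j+1}\in T_{j+1}$. Since $s_j\in N_j$, the set $H(s_j)$ belongs to $N_j$, and it contains $y_{N_j}$. By Lemma \ref{trace}(2) it is positive, so $s_j\in T_j$. It follows that the empty tuple is in $T_0$.

If $j<k$ and $s\in T_j\cap N_0$, then $H(s)$ is a positive member of $N_0$. By Lemma \ref{trace}(3), $H(s)\cap N_0$ meets $U^q_{N_0}$. Applying this $k$ times, we find a tuple in $T_k\cap N_0$ with all its entries in $U^q_{N_0}$. By elementarity, this tuple arises from some $r\in\mathcal D\cap M$ of the kind described above.

Define a condition $w$ with $\N_w=\N_r\cup\N_q$ as follows. Each model keeps the finite set that it has in $r$ or $q$, and
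$$U^w_N=\begin{cases}U^r_N\cap U^q_N&\text{if }N\in L,\\ U^r_N\cap U^q_{N_0}&\text{if }N\in\N_r\setminus L,\\ U^q_N&\text{if }N\in\N_q\setminus L.\end{cases}$$
All models and finite sets of $r$ belong to $N_0$, and $y_N\in U^q_{N_0}$ for $N\in\N_r\setminus L$. So $w$ is a condition. No model of $r$ lies above a member of $\N_w\setminus\N_r$, so $w\leq r$. The least model of $q$ above any member of $\N_w\setminus\N_q$ is $N_0$, so $w\leq q$.
\end{proof}

We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{general}]
Call $N\cap\omega_1$ the \emph{height} of $N$. Say that $p$ \emph{omits} $\delta$ if no extension of $p$ has a model of height $\delta$. For $\delta,\xi<\omega_1$ and $n<\omega$, consider the following sets of conditions.
\begin{itemize}
\item $\mathcal A_\delta$ consists of those $p$ that have a model of height greater than $\delta$.
\item $\mathcal B_{\delta,\xi}$ consists of those $p$ that omit $\delta$, and those that have a model $N$ of height $\delta$ with $U^p_N\subset V_{N,\xi}$.
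\item $\mathcal C_{\delta,n}$ consists of those $p$ that omit $\delta$, and those that have a model $N$ of height $\delta$ for which one of two alternatives holds: no extension of $p$ has a model belonging to $N$, or $F_{N,n}\in d^p_{N'}$ for some $N'\in\N_p\cap N$.
\end{itemize}
All these sets are dense. For $\mathcal A_\delta$, add a model on top. For $\mathcal B_{\delta,\xi}$, add a model $N$ of height $\delta$ if this is possible, and then shrink its neighborhood. For $\mathcal C_{\delta,n}$, add a model $N$ of height $\delta$ and then a model belonging to $N$, as far as this is possible. If both steps succeed, put $F_{N,n}$ into the finite set of the largest model below $N$. This is allowed because $F_{N,n}\in N$.

By Proposition \ref{proper} and $\PFA$, there is a filter $G\subset\poset$ that meets these $\omega_1$ sets. The models that occur in $G$ form an $\in$-chain whose heights are unbounded in $\omega_1$. Enumerate it increasingly as $\langle N_\alpha:\alpha<\omega_1\rangle$, and define $e(\alpha)=y_{N_\alpha}$. By Lemma \ref{trace}(1), $e$ maps $\omega_1$ into $A$.

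\smallskip
\noindent Claim 1: The map $e$ is continuous.
\smallskip

Let $\alpha<\omega_1$ be a limit ordinal, let $N=N_\alpha$, and let $\delta$ be the height of $N$. No member of $G$ omits $\delta$, and $N$ is the only model of height $\delta$ that occurs in $G$.

Fix $n<\omega$ and $p\in G\cap\mathcal C_{\delta,n}$. Since $N_0\in N$ and $G$ is a filter, the first alternative fails for $p$. So $F_{N,n}\in d^p_{N_\beta}$ for some $\beta<\alpha$. Let $\beta<\gamma<\alpha$. Some extension of $p$ in $G$ contains $N_\gamma$, and hence $F_{N,n}\in N_\gamma$. By Lemma \ref{trace}(1), $e(\gamma)\in F_{N,n}$. Also $e(\gamma)\in N$, because $N_\gamma\in N$. It follows that $e\restriction\alpha$ is eventually in each $D_{N,n}$.

Now fix $\xi<\omega_1$ and $p\in G\cap\mathcal B_{\delta,\xi}$. For all large enough $\gamma<\alpha$, the model $N_\gamma$ is not in $\N_p$, and $N$ is the least member of $\N_p$ above it. For such $\gamma$, choose $q\leq p$ in $G$ with $N_\gamma\in\N_q$. Then
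$$e(\gamma)\in U^q_{N_\gamma}\subset U^p_N\subset V_{N,\xi}.$$

By the choice of the sets $V_{N,\xi}$, the map $e$ converges to $y_N=e(\alpha)$ along every increasing $\omega$-sequence cofinal in $\alpha$. This proves Claim 1.

\smallskip
\noindent Claim 2: The restriction of $e$ to some final segment of $\omega_1$ is an embedding.
\smallskip

Let $\beta<\alpha$. Since $e(\beta)\in N_\alpha$ and $\bigcap\filt=\emptyset$, some $F\in\filt\cap N_\alpha$ misses $e(\beta)$. But $e(\alpha)\in F$. So $e$ is one-to-one.

At most one point of $X$ lies in $\overline{e[\omega_1\setminus\gamma]}$ for every $\gamma<\omega_1$. Indeed, two such points would have disjoint closed neighborhoods, and the preimages of these would be disjoint closed unbounded subsets of $\omega_1$. Choose $\beta$ so that $e[\omega_1\setminus\beta]$ contains no such point. For every $\alpha\geq\beta$ there is then $\gamma>\alpha$ with $e(\alpha)\notin\overline{e[\omega_1\setminus\gamma]}$. By compactness, $e\restriction[\beta,\gamma]$ is an embedding. So the inverse of $e\restriction(\omega_1\setminus\beta)$ is continuous at $e(\alpha)$. This proves Claim 2.

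\smallskip
Thus $W=e[\omega_1\setminus\beta]$ is a copy of $\omega_1$ in $A$, which proves (1). If $\xi\in N_\alpha$, then $E_\xi\in\filt\cap N_\alpha$, and so $e(\alpha)\in E_\xi$. Hence each $E_\xi$ contains a final segment of $W$. Finally, every proper initial segment of $W$ is contained in a compact subset of $W$. So a point of $(A\cap\overline W)\setminus W$ would lie in the closure of every final segment, and therefore in every $E_\xi$. In case (2) there is no such point, and $W$ is closed in $A$.
\end{proof}

\begin{coro}\label{pointwise}
Assume $\PFA$. Let $X$ be a regular countably compact space that has small points. Suppose that $A\subset X$ is sequentially closed and that $x\notin A$ is the limit of an $\omega_1$-sequence in $A$. Then there is an embedding $e:\omega_1+1\to X$ with $e[\omega_1]\subset A$ and $e(\omega_1)=x$.
\end{coro}

\begin{proof}
By Corollary \ref{seq}, $A$ is countably compact. Let $\langle a_\eta:\eta<\omega_1\rangle$ be a sequence in $A$ that converges to $x$, and put $E_\xi=A\cap\overline{\{a_\eta:\xi\leq\eta<\omega_1\}}$. By regularity, every neighborhood of $x$ contains some $E_\xi$. In particular $\bigcap_\xi E_\xi=\emptyset$. The copy of $\omega_1$ given by Theorem \ref{general}(2) therefore converges to $x$. Adding $x$ as the last point gives a continuous injection of $\omega_1+1$ into $X$, and this is an embedding.
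\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The space $X$ has small points by Lemma \ref{small}, so the second assertion follows from Corollary \ref{pointwise}. Now let $A\subset X$ be non-closed. If $A$ is not sequentially closed, a convergent sequence gives the required map on $\omega+1$. Otherwise, since the radial character is at most $\omega_1$, some $\omega_1$-sequence in $A$ converges to a point outside $A$, and the second assertion applies.
\end{proof}

Recall that a space is \emph{weakly Whyburn} if every non-closed set $A$ has a subset $B$ such that $\overline B\setminus A$ is a single point.

\begin{coro}
Assume $\PFA$. A compact space $X$ is pseudoradial of radial character at most $\omega_1$ if and only if every non-closed subset of $X$ has non-closed intersection with some copy of $\omega+1$ or $\omega_1+1$. Every such space is almost radial and weakly Whyburn.
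\end{coro}

\begin{proof}
Theorem \ref{main} gives one implication. The other holds because $\omega+1$ and $\omega_1+1$ have radial character at most $\omega_1$. The copies given by Theorem \ref{main}, like ordinary convergent sequences, are thin and have exactly one closure point outside $A$.
\end{proof}

A space is \emph{initially $\omega_1$-compact} if every open cover of size at most $\omega_1$ has a finite subcover. Inside compact spaces of moderate size there are only two obstructions to this property.

\begin{coro}
Assume $\PFA$, and let $A$ be a subspace of a compact space of cardinality less than $2^\cont$. Then $A$ is initially $\omega_1$-compact if and only if it contains no closed copy of $\omega$ and no closed copy of $\omega_1$.
\end{coro}

\begin{proof}
Neither $\omega$ nor $\omega_1$ is initially $\omega_1$-compact, and the property passes to closed subspaces. Conversely, if $A$ has no closed copy of $\omega$, then it is countably compact. The ambient space has small points because $\cont=\omega_2$. If some open cover of $A$ of size $\omega_1$ has no finite subcover, apply Theorem \ref{general}(2) to the complements of its members.
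\end{proof}

\section{Further remarks and questions}

By \cite[Corollary 5.5]{BDH}, it is consistent with $\mathrm{MA}+\cont=\omega_2$ that some compact pseudoradial space of radial character $\omega_1$ is not strongly pseudoradial. So, granted the consistency of $\PFA$, the conclusion of Theorem \ref{main} is independent of $\mathrm{MA}+\cont=\omega_2$.

In \cite[Section 5]{BDH} it is left undecided whether, under $\PFA$, the example built there from $\mathfrak b=\cont=\omega_2$ has radial character $\omega_2$ or fails to be almost radial. That space has weight at most $\omega_2$ and is not strongly pseudoradial. By Theorem \ref{main}, its radial character is $\omega_2$. The same example shows that the hypothesis of small points in Theorem \ref{general}(2) cannot be weakened to sequential compactness (see \cite[Theorem 5.2]{BDH}).

The proof of Lemma \ref{small} bounds the size of separable subspaces in terms of the radial character. Dow and Juh\'asz \cite{DJ} ask whether $\mathrm{ZFC}$ gives a regular, or at least a Hausdorff, separable pseudoradial space with more than $\cont$ points. The Hausdorff case has a short answer, based on the familiar fact that closed subsets of the Cantor set are pointwise limits of clopen sets.

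\begin{propo}
There is a separable Hausdorff pseudoradial space of cardinality $2^\cont$.
\end{propo}

\begin{proof}
Let $Y$ be the power set of $2^\omega$, with the topology of pointwise convergence of characteristic functions. Call $B\subset Y$ $\tau$-closed if it contains the limits of all its convergent transfinite sequences. If a sequence lies in the union of two sets, then one of them contains a cofinal subsequence. So the $\tau$-closed sets define a topology $\tau$. It refines the original topology, and hence it is Hausdorff.

Suppose that a sequence converges to $y$ in the original topology. A $\tau$-closed set that misses $y$ cannot contain a cofinal subsequence, so the sequence also converges to $y$ in $\tau$. It follows that $(Y,\tau)$ is pseudoradial.

Let $B$ be the $\tau$-closure of the countable family of clopen subsets of $2^\omega$. Each finite subset of $2^\omega$ is the limit of a decreasing sequence of clopen sets, so it belongs to $B$. An infinite subset, enumerated in the order type of its cardinality, is the limit of its proper initial segments, and these are of smaller size. By induction on cardinality, $B=Y$.
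\end{proof}

This argument does not settle the regular case. Nor do our results settle the problem of Gerlits and Nagy on whether the product of two compact pseudoradial spaces is pseudoradial. Under $\PFA$ that problem already has a positive answer, since $\cont\leq\omega_2$ makes every compact sequentially compact space pseudoradial \cite{JS}; see \cite{BAD} for later partial results.

We close with two questions. The first asks whether the ambient space in Theorem \ref{general} can be dispensed with when the tightness is countable.

\begin{ques}
Under $\PFA$, must a regular, countably compact, non-compact space of countable tightness contain a copy of $\omega_1$?
\end{ques}

\begin{ques}
Is the conclusion of Theorem \ref{main} consistent with $\cont>\omega_2$?
\end{ques}

\end{document}
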